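\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\olG}{{\overline{G}}}

\newtheorem{lem}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\title{A computer-free proof of the $S_3$-conjecture\\ for $\{2,3,5\}$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
Zhou and Gorshkov proved that $S_3$ is the only non-trivial finite
$\{2,3,5\}$-group in which no two conjugacy classes have the same size.
We give a shorter proof, which needs neither machine computation nor modular
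character tables.

\section*{Introduction}

By a group we always mean a finite group. It is an old question how far a group
is determined by the sizes of its conjugacy classes. One of the simplest forms of
this question asks what happens when no size is repeated.

Groups with this property are known as anti-homogeneous groups, or $ah$-groups.
The group $S_3$ is one of them, and the $S_3$-conjecture of Markel \cite{Markel}
says that there is no other non-trivial example.

The solvable case is a theorem of Zhang \cite{Zhang} and of Kn\"orr, Lempken and
Thielcke \cite{KLT}. Restrictions on the socle of a non-solvable example were
found by Arad, Muzychuk and Oliver \cite{AMO}. Zhou and Gorshkov \cite{ZG} then
settled the case of $\{2,3,5\}$-groups, using modular character tables and
eighteen GAP programs. A recent preprint of Damele \cite{Damele} gives a
computer-assisted proof of the whole conjecture. It is divided according to the
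largest prime divisor of the group order, and it credits the case of
$\{2,3,5\}$-groups to \cite{ZG}.

Our purpose is to prove the theorem of Zhou and Gorshkov by hand.

\begin{maintheorem}
Every non-trivial $ah$-group whose order has no prime divisor other than $2$, $3$
and $5$ is isomorphic to $S_3$.
\end{maintheorem}

Like \cite{ZG}, we quote the solvable case and the theorem of Feit and Seitz on
composition factors of rational groups, which depends on the classification of
simple groups. Apart from textbook results, the only other input is the list of
conjugacy classes of the almost simple groups with socle $A_5$, $A_6$ or
$\PSp_4(3)$.

We also keep the basic strategy of \cite{ZG}. The reciprocals of the centralizer
orders of an $ah$-group add up to $1$, so it is enough to exclude sufficiently
many small orders. Most of the computation in \cite{ZG} goes into excluding the
order $8$. We have to consider this order for only two quotients, both with socle
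$A_5\times A_5$, and otherwise we work with the prime $5$. If a Sylow
$5$-subgroup has order $5$, then at most a quarter of all elements commute with
an element of order $5$, and this completes the count. If $5$ divides the order
of the solvable radical, then an argument with invariant symmetric forms
(Lemma~\ref{five}) excludes the orders $5$, $10$, $15$ and $25$ together.

Several smaller ideas are borrowed, although no result of \cite{ZG} or
\cite{Damele} is assumed. Lemma~\ref{quot}(a) appears in both papers, and the
estimate at the start of Lemma~\ref{simple} is that of \cite[Lemma~8]{Damele}.
In Lemma~\ref{small}, the use of distinct powers of $2$ and of self-centralizing
elements follows \cite[Lemmas 16 and 18]{ZG}. Modules in which each vector is
conjugate to its non-zero multiples, and the forms they carry, are a familiar
tool for rational groups; see \cite{Farias,Thompson}. The averaging in
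Lemma~\ref{five} is the one that underlies the Green correspondence \cite{Green}.

\section{Preliminaries}

For an element $x$ of a group $X$, let $|x|$ be its order and put
$c_X(x)=|\Cen_X(x)|$. The $p$-part of an integer $m$ is $m_p$, and $D_8$ is the
dihedral group of order $8$. The smallest normal subgroups of $X$ whose quotients
are a $2$-group and a $5'$-group are $\rmO^2(X)$ and $\rmO^{5'}(X)$.

A group is \emph{rational} if each element $x$ is conjugate to all generators of
$\gen{x}$, or equivalently if all its characters are rational-valued. This
property passes to quotients. The generators of $\gen{x}$ share one centralizer,
so $ah$-groups are rational. We often use the following remark
(compare \cite[Lemma~2]{KLT}).
\begin{itemize}
\item[(R)] If $a$ and $b$ are commuting elements of coprime orders in a rational
group $X$, then $b$ is conjugate in $\Cen_X(a)$ to every generator $b'$ of
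$\gen{b}$.
\end{itemize}
Indeed, $ab'$ generates $\gen{ab}$, and an element conjugating $ab$ to $ab'$
fixes $a$ and sends $b$ to $b'$.

\begin{lem}[\cite{Zhang,KLT}]\label{solv}
A non-trivial solvable $ah$-group is isomorphic to $S_3$.
\end{lem}

\begin{lem}[{\cite[Theorem B]{FS}}]\label{FS}
A non-abelian composition factor of a rational group is an alternating group or
one of $\PSp_4(3)$, $\mathrm{Sp}_6(2)$, $\mathrm{O}_8^+(2)'$,
$\mathrm{PSL}_3(4)$, $\mathrm{PSU}_4(3)$. In a rational $\{2,3,5\}$-group it is
therefore $A_5$, $A_6$ or $\PSp_4(3)$.
\end{lem}

\begin{lem}[\cite{Atlas}]\label{atlas}
Let $S$ be $A_5$, $A_6$ or $\PSp_4(3)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is not rational, $|S|_5=5$, and $\Out(S)$ has exponent $2$. At most
three quarters of the elements of $S$ have odd order.

\item If $\alpha\in S$, then $|\Cen_S(\alpha)|\geq5$, except for the elements of
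order $3$ or $2$ in $A_5$ and of order $4$ in $A_6$, where the values are $3$,
$4$, $4$. If $\alpha\in\Aut(S)\setminus S$, then $|\Cen_S(\alpha)|\geq3$, except
for the elements of order $4$ in $S_5$ and in $M_{10}\setminus A_6$, where the
value is $2$. Each of these five exceptions is a single $S$-class.

\item The rational groups $X$ with $S\leq X\leq\Aut(S)$ are the four below. The
table gives $(|g|,c_X(g))$ for every class with $c_X(g)\leq10$.
\[
\begin{array}{l|l}
S_5 & (4,4),\ (5,5),\ (3,6),\ (6,6),\ (2,8)\\
S_6 & (5,5),\ (6,6),\ (6,6),\ (4,8),\ (4,8)\\
\Aut(A_6) & (6,6),\ (4,8),\ (8,8),\ (8,8),\ (5,10),\ (10,10)\\
\Aut(\PSp_4(3)) & (8,8),\ (9,9),\ (5,10),\ (10,10)
\end{array}
\]
In the first three groups an element of order $3$ has centralizer of order $6$
or $18$. In the last group all unlisted centralizer orders are multiples of $4$.

\item The subgroups of index $2$ in $\Aut(A_6)$ are $S_6$, $\mathrm{PGL}_2(9)$
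and $M_{10}$. The first contains all elements of order $6$. The other two contain
elements of order $8$, and in $M_{10}$ these are not conjugate to their fifth
powers.
\end{enumerate}
\end{lem}

\begin{lem}\label{quot}
Let $N\trianglelefteq X$, $\ol X=X/N$ and $x\in X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x_1,\dots,x_k$ represent the classes of $X$ that map onto the class of
$\ol x$, then $\sum_i 1/c_X(x_i)=1/c_{\ol X}(\ol x)$. In particular
$c_{\ol X}(\ol x)\leq c_X(x)$, with equality only if $k=1$.
\item $c_X(x)$ is a multiple of $|\ol x|\,|\Cen_N(x)|$ and a divisor of
$c_{\ol X}(\ol x)\,|\Cen_N(x)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of the equation in (a) give the proportion of elements of $X$ whose
image is conjugate to $\ol x$. For (b), the image of $\Cen_X(x)$ in $\ol X$ lies
between $\gen{\ol x}$ and $\Cen_{\ol X}(\ol x)$.
\end{proof}

The next lemma is classical.

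\begin{lem}\label{frob}
Let a Frobenius group with kernel $F$ and complement $\gen{y}$ act on an
elementary abelian $p$-group $V$, where $p\nmid|F|$. If $\Cen_V(y)=1$, then $F$
centralizes $V$.
\end{lem}

\begin{proof}
In $\operatorname{End}(V)$, the elements of any subgroup containing a conjugate
of $y$ add up to $0$. The Frobenius group is partitioned by $F$ and the $|F|$
conjugates of $\gen{y}$. Hence $\sum_{f\in F}f=|F|$. This endomorphism is
invertible, and its image lies in $\Cen_V(F)$.
\end{proof}

\begin{lem}\label{fixed}
Let $X$ be a rational group with a normal elementary abelian $p$-subgroup $V$,
where $p$ is odd. Let $y$ be a $p'$-element of $H=X/V$ with $\Cen_V(y)\neq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Cen_H(y)$ acts non-trivially on $\Cen_V(y)$.
\item If $p=5$, then $\Cen_H(y)/\gen{y}$ has an element of order $4$.
\item If $p=5$ and $|y|$ is odd, then a Sylow $2$-subgroup of $\Cen_H(y)$ is
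neither abelian nor isomorphic to $D_8$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\neq z\in\Cen_V(y)$. Applying (R) to $z$ and a $p'$-element of $X$ over
$y$, we find an element of $\Cen_H(y)$ that sends $z$ to $z^2$. This gives (a)
and (b).

In (c), the group $\Cen_H(y)$ contains an element of order $4$ by (b), and
inverts it by (R). So its Sylow $2$-subgroups are non-abelian. Suppose that they
are isomorphic to $D_8$. The three involutions of a four-group cannot all invert
$\Cen_V(y)$, so $\Cen_V(yt)\neq1$ for some involution $t\in\Cen_H(y)$. A Sylow
$2$-subgroup of $\Cen_H(yt)$ embeds in $D_8$ and has $t$ in its centre, so its
quotient by $\gen{t}$ has exponent at most $2$. This contradicts (b) for $yt$.
\end{proof}

\begin{lem}\label{five}
Let $X$ be a rational group with a normal elementary abelian $5$-subgroup
$V\neq1$. Suppose that $H=X/V$ has a Sylow $5$-subgroup $P=\gen{w}$ of order $5$.
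Then the group $\Gamma$ induced by $\Cen_H(w)$ on $U=V/[V,w]$ has order greater
than $6$.
\end{lem}

\begin{proof}
Put $N=\Nor_H(P)$ and write $\Cen_H(w)=P\times C$. By (R) the $5'$-group $C$ is
rational, and so is its quotient $\Gamma$. Suppose that $|\Gamma|\leq6$. Then
$\Gamma$ is $1$, $C_2$, $C_2\times C_2$ or $S_3$. We write $V$ and $U$
additively, as right modules over $\bbF_5$.

\medskip
{\sl (1) Some $2$-element $s\in N$ with $w^s=w^2$ acts on $U$ as the scalar $2$.}

Let $Q$ be the preimage of $P$ in $X$. The group $B=Q/[V,w]$ is abelian, contains
$U$ with index $5$, and is acted on by the $5'$-group $N/P$. An element of $X$
conjugating some $q\in Q\setminus V$ to $q^2$ normalizes $Q=V\gen{q}$. Thus each
element of $B\setminus U$ is sent to its square by some element of $N/P$.
Squaring is an automorphism of order $20$ of a cyclic group of order $25$, so $B$
is elementary abelian. By Maschke's theorem, $B=\gen{b}\oplus U$ with $\gen{b}$
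invariant under $N$.

Given $z\in U$, choose $g\in N$ that doubles $b+z$. Then $w^g=w^2$ and $zg=2z$,
and the same holds for the $2$-part of $g$. The elements $g$ with $w^g=w^2$
induce on $U$ the members of a single coset of $\Gamma$. At most five members of
this coset are $2$-elements: if $\Gamma\cong S_3$, then some member centralizes
$\Gamma$, so some member has order divisible by $3$. As $U$ is not the union of
five proper subspaces, (1) follows. Note that $N=PC\gen{s}$.

\medskip
{\sl (2) Every Jordan block of $w$ on $V$ has size $3$.}

Put $e=w-1$, $V_i=Ve^i$ and $d_i=\dim V_i/V_{i+1}$. Then $V_5=0$, and $e$ induces
$C$-epimorphisms $V_i/V_{i+1}\to V_{i+1}/V_{i+2}$. So $d_0\geq\dots\geq d_4$.
Since $s^{-1}es=2e+e^2$, the element $s$ acts on the five layers as the scalars
$2,4,3,1,2$. It is conjugate to its inverse, so the eigenvalues $2$ and
$3=2^{-1}$ have equal multiplicities: $d_0+d_4=d_2$. Hence $d_0=d_1=d_2$ and
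$V_4=0$.

Now $w$ and $s$ centralize $V_3$, so $N$ acts on $V_3$ as a quotient of $\Gamma$.
Suppose that $0\neq z\in V_3$. Some element of $H$ doubles $z$. Since $P$ is a
Sylow subgroup of $\Cen_H(z)$, the Frattini argument gives such an element in
$N$. But $\Gamma$ has no element of order $4$. Thus $V_3=0$.

\medskip
{\sl (3) Final contradiction.}

Put $\nu=e-e^2/2$. As $e^3=0$, we have $w=1+\nu+\nu^2/2$ and $s^{-1}\nu s=2\nu$.
Let $W\cong U$ be a complement to $V_1$ in $V$ that is invariant under the
$5'$-group $C\gen{s}$. By (2), each vector of $V$ is uniquely of the form
$(a,b,c)=a+b\nu+c\nu^2$ with $a,b,c\in W$. The group $C$ acts coordinatewise, and
\[
(a,b,c)s=(2a,4b,3c),\qquad (a,b,c)w=(a,\ a+b,\ a/2+b+c).
\]
An irreducible $\bbF_5\Gamma$-module is a line on which $\Gamma$ acts by signs,
or the reflection module of $S_3$. Hence $W$ carries a non-zero $C$-invariant
symmetric bilinear form $\gamma$. By the formulas above, the symmetric form
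\[
f\bigl((a,b,c),(a',b',c')\bigr)=\gamma(b,b')-\gamma(a,c')-\gamma(c,a')
\]
on $V$ is $N$-invariant. It does not vanish on $V\times V_2$.

Define an $H$-invariant symmetric form by $f^*(z,z')=\sum_{tN}f(zt,z't)$, the sum
being over the left cosets of $N$ in $H$. The group $P$ permutes the cosets other
than $N$ in orbits of length $5$. If $z'\in V_2$, then $z'w=z'$, and such an
orbit contributes
\[
\sum_{i=0}^4 f(zw^it,z't)=f(ze^4t,z't)=0.
\]
So $f^*$ agrees with $f$ on $V\times V_2$, and $f^*\neq0$. On the other hand,
each $z\in V$ is conjugate to $2z$, whence $f^*(z,z)=4f^*(z,z)$ and $f^*(z,z)=0$.
A symmetric form over $\bbF_5$ with this property is zero.
\end{proof}

\section{Proof of Theorem}

In view of Lemma~\ref{solv}, we fix a non-solvable $ah$-group $G$ which is a
$\{2,3,5\}$-group, and seek a contradiction. Let $K$ be the solvable radical of
$G$, and let $R=R_1\times\dots\times R_n$ be the socle of $\olG=G/K$. Then
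$R\leq\olG\leq\Aut(R)$, and each $R_i$ is $A_5$, $A_6$ or $\PSp_4(3)$ by
Lemma~\ref{FS}.

Call an integer $2^a3^b5^c>1$ \emph{missing} if it is not of the form $c_G(x)$.
The reciprocals of all integers $2^a3^b5^c>1$ add up to
$2\cdot\frac32\cdot\frac54-1=\frac{11}4$. By the class equation and the
$ah$-property, the reciprocals of the distinct numbers $c_G(x)$ add up to $1$.
Therefore
\begin{equation}
\sum_{m\text{ missing}}\frac1m=\frac74. \tag{$*$}
\end{equation}

Whenever $V=L/J$ is an abelian chief factor of $G$, we regard it as a module for
$H=G/L$, and we apply Lemmas \ref{fixed} and \ref{five} with $X=G/J$. If $h$ is
the image in $H$ of $x\in G$, then Lemma~\ref{quot} gives
\begin{equation}
|h|\,|\Cen_V(h)|\leq c_G(x). \tag{$**$}
\end{equation}

\begin{lem}\label{simple}
The group $R$ is simple. Thus $\olG$ is one of the four groups in
Lemma~\textup{\ref{atlas}(c)}.
\end{lem}

\begin{proof}
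Suppose that $n\geq2$, and put $E=\olG/R$. We use the usual description of
conjugacy in wreath products. An element $g\in\olG$ permutes the $R_i$. From each
cycle, of length $\ell$ say, choose a factor $S$, and call the automorphism
$\alpha$ of $S$ induced by $g^\ell$ the \emph{return} of that cycle. Then
$\Cen_R(g)$ is isomorphic to the direct product of the groups $\Cen_S(\alpha)$.
The order $|gR|$ is the least common multiple of the numbers $\ell$ (for inner
returns) and $2\ell$ (for outer ones). As $g$ runs over a coset of $R$, the
returns run independently over cosets $\alpha S$. Two elements of $gR$ are
$R$-conjugate exactly when their corresponding returns are $S$-conjugate.

\medskip
{\sl (1) Let $c_\olG(g)\leq10$. Then $n=2$. Either $c_\olG(g)=10$ and $g$
interchanges $R_1$ and $R_2$, or $c_\olG(g)=8$ and one of the following holds:
\begin{itemize}[noitemsep]
\item[(I)] $\olG$ consists of the pairs of equal sign in $S_5\times S_5$, and $g$
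is a pair of $4$-cycles;
\item[(II)] $\olG=S_5\wr C_2$, $|g|=8$, and $g^2$ is a pair of $4$-cycles.
\end{itemize}}

We combine the inequality $|gR|\,|\Cen_R(g)|\leq10$ with Lemma~\ref{atlas}(b).
\begin{itemize}[noitemsep]
\item If $g\in R$, then $n=2$ and $|\Cen_R(g)|=3\cdot3$.
\item If $g\notin R$ has several cycles, then $|\Cen_R(g)|=2\cdot2$, both returns
are outer, $|gR|=2$ and $n=2$.
\item If $g$ has one cycle, with outer return, then $n=2$, $|gR|=4$ and
$|\Cen_R(g)|=2$.
\item If $g$ has one cycle, with inner return, then $|gR|=n$, and
$(n,|\Cen_R(g)|)$ is $(2,3)$, $(2,4)$, $(3,3)$ or $(2,5)$.
\end{itemize}
The pair $(2,5)$ gives the first alternative in (1). In all other cases the
returns are among the five exceptions of Lemma~\ref{atlas}(b), so the $R$-class
of $g$ consists of all $y\in gR$ with $|\Cen_R(y)|=|\Cen_R(g)|$. This set is
invariant under the preimage of $\Cen_E(gR)$, and hence
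$c_\olG(g)=c_E(gR)\,|\Cen_R(g)|$. Since $|gR|\,|\Cen_R(g)|\geq6$, it follows that
$\Cen_E(gR)=\gen{gR}$.

Let $y\in gR$. As $|gR|$ divides $12$, the element $y^{13}$ also lies in $gR$. It
is conjugate to $y$ by rationality. A conjugating element must lie in $\gen{y}R$,
so it can be taken in $R$. Thus, for each return $\alpha$ of $g$, every element
of $\alpha S$ is $S$-conjugate to its $13$th power. This fails for the elements
of order $5$ in $A_5$ and $A_6$, and for those of order $8$ in $M_{10}$. So all
returns are $4$-cycles in $S_5$. Hence $R=A_5\times A_5$, $c_\olG(g)=8$ and
$E\leq\Out(R)\cong D_8$. If $g$ has two cycles, then $gR$ is central in $\Out(R)$
and (I) holds. Otherwise $|gR|=4$, and (II) holds because $C_4$ is not rational.

\medskip
{\sl (2) There is $x\in G$ with $c_G(x)=8$.}

Suppose not. The reciprocals of $2,3,4,5,6,8,9,10$ add up to
$\frac{643}{360}>\frac74$, so some $x\in G$ has $c_G(x)\leq10$. For any such $x$,
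cases (I) and (II) for $\ol x$ would give $c_G(x)=8$, because $|\ol x|$ divides
$c_G(x)$. So $c_G(x)=10$, $n=2$, and $\ol x$ interchanges $R_1$ and $R_2$.

The $2$-group $E$ has order at least $4$, since otherwise $\Nor_\olG(R_1)=R$ and
$R_1$ would be rational. The proportion of elements of odd order in $G$ is
therefore at most $\frac14(\frac34)^2<\frac16$. An element of even order has a
centralizer of even order at least $10$. So the proportion of these elements is
at most $\frac{15}8-(\frac12+\frac14+\frac16+\frac18)=\frac56$, a contradiction.

\medskip
{\sl (3) Final contradiction.}

Take $x$ as in (2). Then (I) or (II) holds for $g=\ol x$. In $S_5$, put
$v=(1\,2\,3)$, $t=(4\,5)$ and $w=(1\,2\,3\,4\,5)$. The elements $(v,v)$ and
$(vt,vt)$ of $\olG$ have the same centralizer, a subgroup of $C_6\wr C_2$. Hence
$\olG$ is not an $ah$-group, and $G$ has a chief factor $V=K/J$. Let $V$ be a
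$p$-group. By $(**)$, $|g|\,|\Cen_V(g)|\leq8$.

Let $p=5$. By Lemma~\ref{fixed}(c), $\Cen_V((v,v))=1$. By Lemma~\ref{frob}, the
four-group of a diagonal $A_4$ containing $(v,v)$ centralizes $V$. Then so does
the diagonal $A_5$, which contains $(v,v)$. This is absurd.

Let $p=3$. Then $\Cen_V(g)=1$. A $4$-cycle in $S_5$ normalizes a subgroup of
order $5$ and acts faithfully on it. So $F\gen{g}$ is a Frobenius group for some
Sylow $5$-subgroup $F$ of $R$. By Lemma~\ref{frob}, $F$ centralizes $V$, and
hence $R$ does. In case (I) the centralizer of $(w,w)$ lies in $R$, contrary to
Lemma~\ref{fixed}(a). In case (II), let $y_1$ interchange the factors with return
$w$, and let $y_2=(w,(1\,2\,3\,4))$. These elements have orders $10$ and $20$ and
generate their centralizers, so $\Cen_V(y_i)=1$ by Lemma~\ref{fixed}(a). Their
images in $E\cong D_8$ are non-commuting involutions. Thus both invert $V$, and
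$\gen{gR}=\gen{y_1y_2R}$ centralizes $V$, a contradiction.

Let $p=2$. Then $\Cen_V(g)\neq1$, so (I) holds and $|\Cen_V(g)|=2$. Thus $g$ has
a single Jordan block on $V$, and $|V|\leq16$. Since $25\nmid|\mathrm{GL}_4(2)|$,
one of the $R_i$ centralizes $V$. Let $Y$ be its preimage in $G/J$. This is a
normal subgroup modulo which $xJ$ has order $4$, so $|\Cen_Y(x)|\leq2$ by
Lemma~\ref{quot}. As $Y$ is a central extension of $A_5$, either
$Y=Y'\times V$ with $Y'\cong A_5$, or $Y'\cong\mathrm{SL}_2(5)$. In the first
case $|\Cen_Y(x)|=4$. In the second, $x$ acts on $Y'$ as an element of order $4$
of $\mathrm{PGL}_2(5)$, that is, as a conjugate of $\operatorname{diag}(2,1)$. So
it again centralizes a subgroup of order $4$. Both cases are impossible.
\end{proof}

\begin{lem}\label{small}
The numbers $2$, $3$, $4$, $6$ are missing. So is $9$, unless
$R\cong\PSp_4(3)$.
\end{lem}

\begin{proof}
Let $c_G(x)$ be a counterexample. Since $|\ol x|$ divides $c_G(x)$ and
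$c_\olG(\ol x)\leq c_G(x)$, Lemma~\ref{atlas}(c) shows that $R$ is $A_5$ or $A_6$
and that one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\olG=S_5$ and $|\ol x|=c_G(x)=4$;
\item $\olG=S_5$, $|\ol x|=3$ and $c_G(x)\in\{6,9\}$;
\item $|\ol x|=c_G(x)=6$.
\end{enumerate}
Put $L=\rmO^2(K)$, $H=G/L$ and $T=K/L$. Let $M$ be the preimage of $R$ in $H$,
and let $h=xL$. In case (i), let $v$ be any element of order $3$ in $H$. In the
other cases write $h=uv$, where $u$ and $v$ are the $2$-part and the $3$-part of
$h$; again $|v|=3$.

\medskip
{\sl (1) $\Cen_T(v)=1$ and $c_H(v)_2=2$. A normal subgroup of $H$ either lies in
$T$ or contains $M$.}

By coprime action, $c_H(v)=|\Cen_T(v)|\,c_\olG(\ol v)$, and the last factor is
$6$ or $18$. In case (i), Lemma~\ref{quot} gives $\Cen_T(h)=1$, so $T=1$. In the
other cases, if $\Cen_T(v)\neq1$, then $u$ lies in a $2$-subgroup of $\Cen_H(v)$
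of order at least $4$. Its centralizer in that subgroup has order at least $4$,
so $12$ divides $c_H(h)$, which is too large. This proves the first assertion.

If $N\trianglelefteq H$ and $N\not\leq T$, then $NT\geq M$, so $H/N$ is a
$2$-group. Hence $N$ contains $v$ and $[T,v]=T$, and $N\geq M$.

\medskip
{\sl (2) $L\neq1$.}

Suppose that $G=H$. If $\olG=S_5$, then $\Cen_G(v)$ is cyclic of order $6$, and
its generators have the same centralizer as $v$. This is impossible in an
$ah$-group. Otherwise $\olG$ has two classes with centralizer order $8$. By
Lemma~\ref{quot}, the centralizer orders of the classes of $G$ over either one
are distinct powers of $2$ whose reciprocals add up to $\frac18$. Such a sum has
only one term. So $G$ has two classes with centralizer order $8$, which is again
impossible.

\medskip
{\sl (3) Let $V=L/J$ be a chief factor of $G$. Then $V$ is a $3$-group
centralized by $M$.}

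By the choice of $L$, $V$ is a $3$-group or a $5$-group. Suppose that it is a
$5$-group. Then $\Cen_V(v)=1$ by (1) and Lemma~\ref{fixed}(c). The element
$\ol v$ lies in a subgroup $A_4$ of $R$. Let $F$ be the preimage in $H$ of its
four-group. As $\Cen_F(v)=1$, Lemma~\ref{frob} shows that $F$ centralizes $V$. By
(1) so does $M$, although $v\in M$. Hence $V$ is a $3$-group.

By (1), it remains to show that $\Cen_H(V)\not\leq T$. We use $(**)$. In case
(i), $\Cen_V(h)=1$, and Lemma~\ref{frob} applies to a Frobenius subgroup of order
$20$ of $H=S_5$ containing $h$. In case (ii), $u\in\Cen_T(v)=1$, so $h=v$ and
$|\Cen_V(v)|\leq3$. Thus $v$ has one Jordan block and $|V|\leq27$. Since
$5\nmid|\mathrm{GL}_3(3)|$, the elements of order $5$ centralize $V$. In case
(iii), $\Cen_V(h)=1$. As $v$ acts on the $3$-group $\Cen_V(u)$, this forces
$\Cen_V(u)=1$. So the involution $u$ inverts $V$, and $V$ is centralized by
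$[H,u]\not\leq T$.

\medskip
{\sl (4) Final contradiction.}

The group $\Cen_H(V)/T$ contains a $3'$-element that generates its own
centralizer in $\olG$. Indeed, if $\olG$ is $S_5$ or $S_6$, we take a $5$-cycle.
If $\olG=\Aut(A_6)$, then (iii) holds, $|V|=3$, and $\ol u\in S_6$ inverts $V$.
So $\Cen_H(V)/T$ is $\mathrm{PGL}_2(9)$ or $M_{10}$, and we take an element of
order $8$. Lift the chosen element to a $3'$-element $y\in H$. Then
$\Cen_H(y)\leq T\gen{y}\leq\Cen_H(V)$, contrary to Lemma~\ref{fixed}(a).
\end{proof}

\begin{lem}\label{radical}
The order of $K$ is divisible by $5$.
\end{lem}

\begin{proof}
Otherwise a Sylow $5$-subgroup $P$ of $G$ has order $5$. The elements $x$ with
$5\mid c_G(x)$ then lie in the conjugates of $\Cen_G(P)$. By rationality
$|\Nor_G(P):\Cen_G(P)|=4$, so there are at most $|G|/4$ of them. By
Lemma~\ref{small}, the proportion of the remaining elements is less than
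\[
2\cdot\frac32-\Bigl(1+\frac12+\frac13+\frac14+\frac16\Bigr)=\frac34.
\]
This is a contradiction.
\end{proof}

\begin{lem}\label{fives}
The numbers $5$, $10$, $15$, $25$ are missing.
\end{lem}

\begin{proof}
Suppose that $c_G(x)$ is one of these numbers. Then $\ol x\neq1$, as $|\olG|>25$.

\medskip
{\sl (1) $5$ divides $|\ol x|$.}

Otherwise $\Cen_G(x)$ has order $10$ or $15$ and non-trivial centre, so it is
cyclic. Its generators have the same centralizer as $x$ and are therefore
conjugate to $x$. So $|x|=c_G(x)$, and the $5$-part of $x$ is a non-trivial
element of $K$. Let $L$ be the normal closure of this element in $G$, let $V=L/J$
be a chief factor, and let $y$ be the image of $x$ in $H=G/L$. Then $V$ is a
$5$-group, $|y|\in\{2,3\}$, $\Cen_V(y)\neq1$ and $c_H(y)\leq5|y|$.

If $|y|=3$, then $c_H(y)\geq24$ by Lemma~\ref{fixed}(c). So $|y|=2$. By
Lemma~\ref{fixed}(b), $\Cen_H(y)/\gen{y}$ is cyclic of order $4$, and hence
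$\Cen_H(y)$ is abelian of order $8$. By Lemma~\ref{atlas}(c), $\olG=S_5$ and
$\ol y$ is a double transposition, with centralizer $D_8$. By
Lemma~\ref{quot}(a), all elements of $H$ over double transpositions are conjugate
to the involution $y$. Some of them are squares, so $y$ has a square root. Also,
if $y'$ lies over another double transposition commuting with $\ol y$, then $y'$
and $yy'$ are involutions, so $y'\in\Cen_H(y)$. The images of $y'$ and of the
square root generate $D_8$, although $\Cen_H(y)$ is abelian. This proves (1).

\medskip
{\sl (2) Final contradiction.}

Now put $L=\rmO^{5'}(K)$ and $H=G/L$, so that $|H|_5=5$. By Lemma~\ref{radical}
there is a chief factor $V=L/J$, and it is a $5$-group. By (1), the image of $x$
in $H$ is $h=wy$, where $|w|=5$, $\Cen_H(w)=\gen{w}\times C$, $y\in C$ and
$|y|\leq3$. By Lemma~\ref{five}, the group $\Gamma$ induced by $C$ on $U=V/[V,w]$
has order greater than $6$. In particular $|\Cen_V(w)|=|U|\geq25$.

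It follows from $(**)$ that $y\neq1$ and $\Cen_V(h)=1$. Since $w$ acts on the
$5$-group $\Cen_V(y)$, we get $\Cen_V(y)=1$, and hence $\Cen_U(y)=1$. Moreover,
$c_G(x)=5|y|$, so $\Cen_C(y)=\gen{y}$. By Lemma~\ref{quot}(a), the image of $y$
in $\Gamma$, which we also call $y$, generates its own centralizer.

If $|y|=2$, then $y$ inverts $U$. So $y$ is central in $\Gamma$, and
$|\Gamma|=2$. If $|y|=3$, then $\gen{y}$ is a Sylow $3$-subgroup of $\Gamma$, and
$\rmO_2(\Gamma)=1$ by Lemma~\ref{frob}. The $\{2,3\}$-group $\Gamma$ is solvable,
so $\gen{y}=\rmO_3(\Gamma)$ and $|\Gamma|\leq6$. Both conclusions contradict
$|\Gamma|>6$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemma~\ref{solv}, a counterexample is a group $G$ as above. We claim that
either $9$ is missing, or $18$, $27$ and $54$ all are.

Suppose that $c_G(x)=9$. By Lemmas \ref{small} and \ref{atlas}(c),
$\olG=\Aut(\PSp_4(3))$ and $|\ol x|=c_\olG(\ol x)=9$. By Lemma~\ref{quot}, only
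one class of $G$ lies over the class of $\ol x$, and $\Cen_K(x)=1$. As $x$ is a
$3$-element, the latter gives $3\nmid|K|$. Now let $c_G(y)\in\{18,27,54\}$. Then
$\ol y$ is not conjugate to $\ol x$, and $c_G(y)_3$ divides $c_\olG(\ol y)$ by
Lemma~\ref{quot}(b). By Lemma~\ref{atlas}(c), $4$ also divides $c_\olG(\ol y)$.
Hence $c_\olG(\ol y)\geq4\,c_G(y)_3>c_G(y)$, which is impossible. This proves the
claim.

Since $\frac1{18}+\frac1{27}+\frac1{54}=\frac19$, Lemmas \ref{small} and
\ref{fives} give in either case
\[
\sum_{m\text{ missing}}\frac1m\ \geq\
\frac12+\frac13+\frac14+\frac15+\frac16+\frac19+\frac1{10}+\frac1{15}+\frac1{25}
=\frac{1591}{900}>\frac74 .
\]
This contradicts $(*)$.
\end{proof}

\end{document}
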